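\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\debt}{\operatorname{debt}}
\newcommand{\amax}{\alpha_{\max}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Near-Optimal Deterministic Dynamic Colouring of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\DontPrintSemicolon
\maketitle

\begin{abstract}
We study implicit vertex colouring of a fully dynamic graph of arboricity $\alpha$, where the colour of a vertex is computed when it is asked for. We give a deterministic algorithm that uses $\lceil(2+\eps)\alpha\rceil$ colours, with worst-case update time $\bigO(\eps^{-6}\log^4 n)$ and worst-case query time $\bigO(\eps^{-5}\alpha\log^3 n)$. Given an upper bound $\amax$ on the arboricity, it uses only $2\alpha+1$ colours, in worst-case time polynomial in $\amax$ and $\log n$. Against an oblivious adversary, a randomised variant uses $\lceil(2+\eps)\alpha\rceil$ colours with worst-case update and query times that do not depend on $\alpha$.

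The best deterministic algorithm with comparable worst-case guarantees used $\bigO(\alpha^2)$ colours (Christiansen, Nowicki, and Rotenberg), and $\bigO(\alpha)$ colours were known only with randomisation or amortisation (Ghaffari and Grunau). We need neither, and we come within one colour of the $2\alpha$ that some graphs require.
\end{abstract}

\section{Introduction and Related Work}
A proper $k$-colouring of a graph $G=(V,E)$ is a map from $V$ to $\{1,\dots,k\}$ under which the endpoints of every edge differ. We ask how small $k$ can be when $G$ is a sparse $n$-vertex graph that keeps changing, and every single operation has to be fast.

\paragraph{Colours and density}
The \emph{arboricity} $\alpha$ of $G$ is the least number of forests into which $E$ can be partitioned. The \emph{maximum density} is $\rho=\max_{\emptyset\ne S\subseteq V}|E(G[S])|/|S|$. A forest on $S$ has fewer than $|S|$ edges, so $\rho<\alpha$ whenever $G$ has an edge. Every subgraph therefore has a vertex of degree below $2\alpha$, and greedy colouring in a suitable order uses at most $2\alpha$ colours. The clique $K_{2\alpha}$ has arboricity $\alpha$, so $2\alpha$ is the best bound in terms of $\alpha$, even with unlimited time.

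\paragraph{Dynamic graphs}
In a fully dynamic graph, each \emph{update} inserts or deletes one edge. Storing all colours explicitly is expensive: Barba et al.~\cite{Barba} proved that keeping a forest coloured with any constant number of colours forces polynomially many recolourings per update. Henzinger, Neumann, and Wiese~\cite{HNW} therefore introduced \emph{implicit} colourings, in which the algorithm answers \emph{queries} for the colours of single vertices.

We call the period between two consecutive updates an \emph{epoch}. An algorithm maintains an implicit $k$-colouring if, in every epoch, some proper $k$-colouring of the current graph agrees with all the answers given. As in~\cite{CNR,GG}, a query may modify the data structure. The adversary is \emph{oblivious} if the updates are independent of the algorithm's random bits. For deterministic algorithms, no such assumption is needed.

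\paragraph{Implicit colouring so far}
The first algorithms used $2^{\bigO(\alpha)}$ colours~\cite{HNW,CR}. Christiansen, Nowicki, and Rotenberg~\cite{CNR} reduced this to $\bigO(\alpha^2)$ deterministically, and to $\bigO(\min\{\alpha\log\alpha,\alpha\log\log\log n\})$ with randomisation and amortisation. Ghaffari and Grunau~\cite{GG} then reached $\bigO(\alpha)$ colours in two ways: deterministically with amortised query time, and with worst-case query time using randomisation. Their palette has $9d$ colours, where $d\ge\rho$ is the out-degree of a maintained orientation. A tightening that they point out for the amortised algorithm leaves about $2d+2\alpha$ colours.

To our knowledge, two questions have remained open. Can a deterministic algorithm use $\bigO(\alpha)$ colours with $\poly(\alpha,\log n)$ worst-case time per operation? And can any efficient algorithm approach $2\alpha$ colours?

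\subsection{Our Results}
We answer both questions affirmatively, with the same algorithm. Throughout, $\alpha$ and $\rho$ refer to the current graph, and $\eps\in[1/n,1]$ is fixed in advance. We obtain:
\begin{itemize}
\item a deterministic implicit colouring with $\lceil(2+\eps)\rho\rceil\le\lceil(2+\eps)\alpha\rceil$ colours, $\bigO(\eps^{-6}\log^4n)$ worst-case update time, and $\bigO(\eps^{-5}\alpha\log^3n)$ worst-case query time (Theorem~\ref{thm:det});
\item a deterministic implicit colouring with $2\alpha+1$ colours and $\poly(\amax,\log n)$ worst-case update and query time, where $\amax$ is a known upper bound on $\alpha$ (Corollary~\ref{cor:det});
\item a randomised implicit colouring with $\lceil(2+\eps)\rho\rceil$ colours and $\poly(\eps^{-1},\log n)$ worst-case update and query time, with high probability against an oblivious adversary (Theorem~\ref{thm:rand}).
\end{itemize}

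\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Source & Colours & Query time & Type\\
\midrule
\cite{CNR} & $\bigO(\alpha^2)$ & $\bigO(\alpha^5+\alpha^3\log n)$ & deterministic, worst-case\\
\cite{CNR} & $\bigO(\alpha\log\alpha)$ & $\poly(\log n)$ & randomised, worst-case\\
\cite{CNR} & $\bigO(\alpha\min\{\log\alpha,\log\log\log n\})$ & $\poly(\log n)$ & randomised, amortised\\
\cite{GG} & $\bigO(\alpha)$ & $\bigO(\alpha)$ & deterministic, amortised\\
\cite{GG} & $\bigO(\alpha)$ & $\poly(\log n)$ & randomised, worst-case\\
\midrule
Theorem~\ref{thm:det} & $\lceil(2+\eps)\alpha\rceil$ & $\bigO(\eps^{-5}\alpha\log^3 n)$ & deterministic, worst-case\\
Corollary~\ref{cor:det} & $2\alpha+1$ & $\bigO(\amax^6\log^3 n)$ & deterministic, worst-case\\
Theorem~\ref{thm:rand} & $\lceil(2+\eps)\alpha\rceil$ & $\bigO(\eps^{-7}\log^4 n)$ & randomised, worst-case\\
\bottomrule
\end{tabular}
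\caption{Implicit colouring algorithms. For constant $\eps$ all update times are polylogarithmic, except that the one in Corollary~\ref{cor:det} also depends on $\amax$.}
\end{table}

\paragraph{Strengths}
For deterministic worst-case algorithms, the number of colours drops from quadratic in $\alpha$ to within one of optimal. Our palettes are also smaller than those previously obtained with randomisation and amortisation. As an example, a dynamic planar graph has $\alpha\le3$, so it receives a deterministic implicit $7$-colouring in polylogarithmic worst-case time. In our randomised algorithm, only the query time depends on chance.

\paragraph{Limitations}
We do not reach exactly $2\alpha$ colours, and our deterministic query time grows linearly with $\alpha$, so it is polylogarithmic only when $\alpha$ is. We return to both points in Section~\ref{s:bottlenecks}.

\subsection{Overview of Techniques}
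Suppose that we have an orientation of out-degree $d$. A vertex about to be coloured has at most $d$ coloured out-neighbours, so the danger lies in its in-neighbours, which may be very numerous. The remedy in~\cite{CNR,GG} is to deal with a vertex before too many of its in-neighbours have been dealt with, even if nobody has queried it. But colouring one vertex then burdens up to $d$ others. With a fixed threshold, an adversary can bring many vertices to the brink and set off a long cascade with a single query. Ghaffari and Grunau prevent this by randomising the moment at which a vertex is triggered.

A natural deterministic alternative is to spend a bounded effort per query on the most burdened vertices. This is a version of the zeroing game, or cup game, of Dietz and Sleator~\cite{DS} and Levcopoulos and Overmars~\cite{LO}, whose greedy strategy was brought to dynamic orientations by Berglin and Brodal~\cite{BB}. In such games the backlog is bounded by $\bigO(\log n)$ times the size of a move. Here a move has size $d$, which gives only $\bigO(d\log n)$ colours.

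Our idea is to \emph{colour a vertex in instalments}. Each vertex has a counter running from $0$ to $b=\Theta(\log n)$, and it chooses its colour only when the counter reaches $b$. Every increment, which we call a \emph{tick}, charges the out-neighbours for a $1/b$ fraction of the burden that the colour will eventually cause. A vertex pays off these charges by ticking its own counter. We play the greedy game on ticks, so a move has size $d/b$, and the logarithmic backlog amounts to a small fraction of $d$. Many vertices may still be one tick away from being coloured, but this is now harmless: the last tick of a vertex burdens its neighbours no more than the first. Splitting a unit into $\Theta(\log n)$ pieces to absorb an additive logarithm is familiar from the edge duplication in~\cite{SW,CCH}. The new step is to apply it to the act of colouring a vertex.

The same idea gives the right constant. If a tick pays off slightly more than it charges, then the game is stable, and each vertex is coloured while it has at most about $d$ coloured in-neighbours. Since vertices are coloured one at a time, the only other constraints come from the $d$ out-neighbours, for a total of about $2d$. The argument needs neither acyclicity nor integrality. We may therefore run it on a fractional orientation, where $d$ can be made arbitrarily close to $\rho$.

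Finally, we remove $\alpha$ from the query time by the random vertex partition used in~\cite{CNR,GG}, with parameters chosen so that it costs only a factor $1+\eps$ in the number of colours.

\subsection{Further Related Work}
\paragraph{Dynamic graph algorithms}
Explicit colourings can be maintained efficiently if the palette may grow with $n$, for instance with $\bigO(\alpha\log^2n)$ colours~\cite{SolW} or $\bigO(\alpha\log n)$ colours~\cite{HNW}. For maximum degree $\Delta$, an explicit $(\Delta+1)$-colouring takes constant amortised time against an oblivious adversary~\cite{BGKLS,HP}, and $\widetilde{\bigO}(\sqrt n)$ time against an adaptive one~\cite{AY,GH}. Dynamic low out-degree orientations go back to Brodal and Fagerberg~\cite{BF}; see~\cite{DENS} for recent progress. We use the orientation only as a black box.

\paragraph{Distributed algorithms}
In the LOCAL model, Barenboim and Elkin~\cite{BE} colour with about $(2+\eps)\alpha$ colours, and Aboulker et al.~\cite{ABBE} with $2\alpha$ colours for $\alpha\ge2$. These algorithms inspect neighbourhoods of at least logarithmic radius, so simulating them does not give fast queries.

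\section{Preliminaries}
A \emph{fractional orientation} of $G$ assigns to each edge $uv$ two weights $x(u,v),x(v,u)\ge0$ with $x(u,v)+x(v,u)=1$. For non-adjacent pairs we put $x(u,v)=0$. The \emph{out-weight} of $u$ is $\sum_v x(u,v)$. If all out-weights are at most $d$, then every set $S$ spans at most $d|S|$ edges, and so $\rho\le d$.

The following theorem of Chekuri et al.\ is the only dynamic data structure that we import. We have simplified its time bounds by using $\alpha\le n$.

\begin{theorem}[\cite{CCH}; see also \cite{CQ}]\label{thm:orient}
Let $G$ be a fully dynamic graph on $n$ vertices.
\begin{enumerate}
\item Let $\eta\in(0,1/2]$ with $1/\eta\le\poly(n)$. For some integer $\gamma=\bigO(\eta^{-2}\log n)$, a deterministic algorithm with worst-case update time $\bigO(\eta^{-6}\log^4n)$ explicitly maintains an orientation, of maximum out-degree at most $(1+\eta)\gamma\rho$, of the multigraph with $\gamma$ copies of each edge of $G$.
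\item A deterministic algorithm with worst-case update time $\bigO(\log^4 n)$ explicitly maintains an orientation of $G$ with maximum out-degree $\bigO(\alpha)$.
\end{enumerate}
\end{theorem}

In the first part, let $x(u,v)$ be the fraction of the copies of $uv$ that leave $u$. This is a fractional orientation whose weights are multiples of $1/\gamma$ and whose maximum out-weight is at most $(1+\eta)\rho$. The structure provides the out-neighbours of each vertex with their multiplicities. We also track the maximum out-degree, which costs constant overhead because out-degrees change by one at a time.

\subsection{Tools for Randomised Algorithms}
For a map $h\colon V\to\{1,\dots,K\}$, let $G_h$ be the graph on $V$ that keeps the edges $uv$ with $h(u)=h(v)$. We use the following form of the random partition argument from~\cite{CNR}, proved in Appendix~\ref{a:partition}.

\begin{lemma}\label{lem:partition}
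Let $G$ have a fractional orientation with out-weights at most $d$, and let $h\colon V\to\{1,\dots,K\}$ be uniformly random. Let $\eta\in(0,1]$ and $c>0$. If $d/K\ge3(c+1)\eta^{-2}\ln n$, then $\rho(G_h)\le(1+\eta)d/K$ with probability at least $1-n^{-c}$.
\end{lemma}

\subsection{Further notation}
The graph is simple, has vertex set $\{1,\dots,n\}$ with $n\ge2$, and is initially empty. We work in the word RAM with $\Theta(\log n)$-bit words. In a graph without edges we answer every query with colour $1$, and all bounds below refer to graphs with at least one edge. We write $N^+(u)=\{v:x(u,v)>0\}$. Note that $v\in N^+(u)$ and $u\in N^+(v)$ may both hold.

\section{Deterministic $(2+\eps)\alpha$ colouring}
This section proves our main theorem.

\begin{theorem}\label{thm:det}
For every $\eps\in[1/n,1]$, a deterministic algorithm maintains an implicit colouring of a fully dynamic graph with $\lceil(2+\eps)\rho\rceil\le\lceil(2+\eps)\alpha\rceil$ colours. Its worst-case update time is $\bigO(\eps^{-6}\log^4n)$, and its worst-case query time is $\bigO(\eps^{-5}\alpha\log^3n)$.
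\end{theorem}

Within an epoch, the graph and its orientation are fixed. All the work thus lies in the following statement about a static graph.

\begin{proposition}\label{prop:query}
Let $x$ be a fractional orientation of $G$ whose weights are multiples of $1/\gamma$, given by the lists $N^+(u)$ with their weights. Let $d$ be its maximum out-weight, assumed known, and let $s=\max_u|N^+(u)|$. Suppose that $\gamma$ and $1/\eta$ are positive integers bounded by $\poly(n)$. Then any sequence of queries can be answered deterministically, and consistently with a proper $\lceil2(1+\eta)d\rceil$-colouring of $G$, in $\bigO(\eta^{-3}s\log^2n)$ worst-case time per query. The state of the procedure can be reset in constant time.
\end{proposition}

Before giving the proofs, we record two consequences. The first minimises the palette and the second favours speed.

\begin{corollary}\label{cor:det}
There are deterministic algorithms that maintain an implicit colouring with:
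\begin{enumerate}
\item $2\alpha+1$ colours, worst-case update time $\bigO(\amax^6\log^4n)$, and worst-case query time $\bigO(\amax^6\log^3n)$, provided that $\alpha$ never exceeds a known bound $\amax$;
\item $\bigO(\alpha)$ colours, worst-case update time $\bigO(\log^4n)$, and worst-case query time $\bigO(\alpha\log^2n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, we may assume $\amax\le n$. Apply Theorem~\ref{thm:det} with $\eps=1/\amax$, and note that $(2+\eps)\alpha\le2\alpha+1$. For the second part, maintain the integral orientation of Theorem~\ref{thm:orient}. Answer queries by Proposition~\ref{prop:query} with $\gamma=\eta=1$ and $s=d=\bigO(\alpha)$, resetting after each update.
\end{proof}

\paragraph{The details of the algorithm}
Fix the integers
\[
b=12\eta^{-2}\lceil\log_2n\rceil \qquad\text{and}\qquad r=2/\eta .
\]
Each vertex $v$ has a counter $t(v)\in\{0,\dots,b\}$, which is $0$ at the start of the epoch. We call $v$ \emph{open} while $t(v)<b$. When $t(v)$ reaches $b$, the vertex becomes \emph{coloured} and keeps its colour $C(v)$ for the rest of the epoch. The \emph{debt} of an open vertex $w$ is
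\begin{equation}\label{eq:debt}
\debt(w)=\frac1d\sum_{u\in V}x(u,w)\,t(u)\;-\;(1+\eta)\,t(w).
\end{equation}
Debts start at $0$ and may become negative. Each open vertex $w$ also has a list $L(w)$, initially empty, holding the colours of the coloured vertices $u$ with $w\in N^+(u)$.

Algorithm~\ref{alg:tick} increments one counter and keeps the debts and the lists up to date. Algorithm~\ref{alg:query} answers a query. We call an iteration of its while-loop a \emph{round}. A round consists of up to $r$ \emph{greedy} ticks, followed by at most one \emph{forced} tick of the queried vertex. A greedy tick chooses among all open vertices of the graph, with ties broken arbitrarily.

\begin{algorithm}[ht]
\caption{Tick$(u)$, for an open vertex $u$}\label{alg:tick}
$t(u)\gets t(u)+1$\;
$\debt(u)\gets\debt(u)-(1+\eta)$\;
\lForEach{open $w\in N^+(u)$}{$\debt(w)\gets\debt(w)+x(u,w)/d$}
\If{$t(u)=b$}{
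 $C(u)\gets$ the least positive integer not in $L(u)\cup\{C(w):w\in N^+(u)\text{ is coloured}\}$\;
 \lForEach{open $w\in N^+(u)$}{append $C(u)$ to $L(w)$}
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Colour$(v)$}\label{alg:query}
\While{$v$ is open}{
 \For{$j=1$ \KwTo $r$}{
  \If{$v$ is open}{
   Tick$(u)$, for an open vertex $u$ of maximum debt \tcp*{greedy}
  }
 }
 \If{$v$ is open}{
  Tick$(v)$ \tcp*{forced}
 }
}
\Return $C(v)$\;
\end{algorithm}

\paragraph{Analysis}
We first bound the debts, then the number of colours, and last the running time. Put $\sigma=\eta/12$ and consider the potential
\[
\Phi=\sum_{w\text{ open}}e^{\sigma\debt(w)} .
\]
It appears only in the analysis, and the algorithm never evaluates it.

\begin{lemma}\label{lem:tick}
Let $P$ be the largest term of $\Phi$ just before a tick.
\begin{enumerate}
\item The tick increases $\Phi$ by at most $\frac{13}{12}\sigma P$, and afterwards every term is at most $e^\sigma P$.
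\item If the tick is greedy, then it decreases $\Phi$ by at least $\frac34\eta\sigma P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be the ticked vertex. The debt of an open vertex $w\ne u$ grows by $p_w=x(u,w)/d$. These numbers are non-negative and sum to at most $1$. In particular, no term grows by a factor larger than $e^\sigma$. By convexity, and since $\sigma\le1/12$,
\[
e^{\sigma p_w}-1\le p_w(e^\sigma-1)\le p_w(\sigma+\sigma^2).
\]
Hence the terms of the vertices other than $u$ grow by at most $(\sigma+\sigma^2)P\le\frac{13}{12}\sigma P$ in total. The term of $u$ is either multiplied by $e^{-(1+\eta)\sigma}$ or, if $u$ becomes coloured, removed. This proves the first part.

If the tick is greedy, then the term of $u$ was $P$. We have $1-e^{-z}\ge z-z^2/2$ for $z\ge0$, and $1+\eta\le2$. So in either case the contribution of $u$ drops by at least
\[
\bigl(1-e^{-(1+\eta)\sigma}\bigr)P\ge(\sigma+\eta\sigma-2\sigma^2)P .
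\]
Subtracting the growth of the other terms leaves a decrease of at least $(\eta\sigma-3\sigma^2)P=\frac34\eta\sigma P$.
\end{proof}

The next lemma shows that the greedy ticks of a round pay in advance for its forced tick.

\begin{lemma}\label{lem:debt}
Before and after every tick, each open vertex has debt at most $\eta b$.
\end{lemma}
\begin{proof}
We claim that during a round, $\Phi$ never exceeds its value at the start of that round. Greedy ticks decrease $\Phi$, so we need only consider the moment after a forced tick. Such a tick is preceded by exactly $r$ greedy ticks in its round. Let $P_j$ be the largest term of $\Phi$ just before the $j$th of them, and let $P^*$ be the largest term just before the forced tick. By the first part of Lemma~\ref{lem:tick}, we have $P^*\le e^{\sigma r}P_j=e^{1/6}P_j$, and so $P_j\ge\frac56P^*$ for every $j$. By the second part, the greedy ticks together decrease $\Phi$ by at least
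\[
r\cdot\frac34\eta\sigma\cdot\frac56P^*=\frac54\sigma P^* .
\]
The forced tick increases $\Phi$ by at most $\frac{13}{12}\sigma P^*$, which is smaller. This proves the claim.

At the start of the epoch $\Phi=n$, so $\Phi\le n$ throughout. Every open vertex $w$ thus has $e^{\sigma\debt(w)}\le n$, that is, $\debt(w)\le12\eta^{-1}\ln n\le\eta b$.
\end{proof}

\begin{lemma}\label{lem:colours}
When a vertex $w$ becomes coloured, it has fewer than $2(1+\eta)d$ coloured neighbours. Its colour differs from all of theirs and is at most $\lceil2(1+\eta)d\rceil$.
\end{lemma}
\begin{proof}
Consider the moment just before the last tick of $w$, and let $S$ be the set of its coloured neighbours. Then $t(w)=b-1$, and $t(u)=b$ for all $u\in S$. By~\eqref{eq:debt} and Lemma~\ref{lem:debt},
\[
\frac bd\sum_{u\in S}x(u,w)\le\debt(w)+(1+\eta)(b-1)<(1+2\eta)b .
\]
The out-weight of $w$ is at most $d$, and therefore
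\[
|S|=\sum_{u\in S}x(u,w)+\sum_{u\in S}x(w,u)<(1+2\eta)d+d=2(1+\eta)d .
\]
Every $u\in S$ satisfies $u\in N^+(w)$ or $w\in N^+(u)$. In the first case, Tick$(w)$ reads $C(u)$ directly. In the second case, $C(u)$ was appended to $L(w)$ when $u$ became coloured. No other colours are excluded, so $C(w)$ is the least colour not used on $S$. Thus $C(w)\le|S|+1\le\lceil2(1+\eta)d\rceil$.
\end{proof}

\begin{lemma}\label{lem:time}
A query takes $\bigO(\eta^{-3}s\log^2n)$ time in the worst case, and a reset takes constant time.
\end{lemma}
\begin{proof}
Every round that leaves $v$ open increments $t(v)$. A query therefore has at most $b$ rounds, and at most $(r+1)b=\bigO(\eta^{-3}\log n)$ ticks. It remains to implement a tick, including the choice of the vertex, in $\bigO(s\log n)$ time.

We store the state in a balanced binary tree of fixed shape whose leaves are the vertices $1,\dots,n$. A leaf holds the counter, debt, colour and list of its vertex. Each node holds an open vertex of maximum debt in its subtree, together with that debt, or a flag saying that there is none. Nodes are created only when a leaf below them is first modified. A missing subtree represents vertices in their initial state, which are all open with debt $0$, so its first vertex serves as its maximum. Reading or changing a leaf then takes $\bigO(\log n)$ time, and the root supplies the vertex for a greedy tick. Debts are integer multiples of $\eta/(\gamma d)$ with polynomially bounded numerators, so we store them exactly in $\bigO(1)$ words.

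A tick of $u$ accesses $\bigO(s)$ leaves. If $u$ becomes coloured, then $|L(u)|<4d\le4s$ by Lemma~\ref{lem:colours}, and we find the least free colour in $\bigO(s)$ further time with a scratch array.

Tree nodes and list cells are allocated consecutively from one array and initialised on allocation. To reset, we discard the root and move the allocation pointer back to the start.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:query}]
Lemma~\ref{lem:time} gives the time bounds. Given any sequence of queries, imagine continuing it with a query to every vertex. This colours the whole graph and changes no earlier answer. By Lemma~\ref{lem:colours}, the resulting colouring is proper and uses colours from $\{1,\dots,\lceil2(1+\eta)d\rceil\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\eta=1/\lceil6/\eps\rceil$. On an update, we update the fractional orientation of Theorem~\ref{thm:orient} and reset the query procedure, in $\bigO(\eps^{-6}\log^4n)$ time. Queries are answered by Proposition~\ref{prop:query}. Since $d\le(1+\eta)\rho$, we have
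\[
2(1+\eta)d\le2(1+\eta)^2\rho\le(2+6\eta)\rho\le(2+\eps)\rho ,
\]
which bounds the palette. Every positive weight is at least $1/\gamma$, so $s\le\gamma d=\bigO(\eps^{-2}\alpha\log n)$. The query time is therefore $\bigO(\eps^{-5}\alpha\log^3n)$.
\end{proof}

\subsection{Bottlenecks}\label{s:bottlenecks}
Our algorithm finds a free colour purely by counting coloured neighbours. No algorithm of this kind can save the last colour in Corollary~\ref{cor:det}.

\begin{observation}
Suppose that an algorithm colours vertices irrevocably within an epoch, each at a moment when it has fewer than $2\alpha$ coloured neighbours. Then on some graph of arboricity at most $\alpha$, a single query makes it colour at least $n/(2\alpha)$ vertices.
\end{observation}
\begin{proof}
Join $i,j\in\{1,\dots,n\}$ whenever $1\le|i-j|\le\alpha$. The edges of each fixed length form a forest, so the arboricity is at most $\alpha$. Query the first $\alpha$ and the last $\alpha$ vertices. Every other vertex has degree $2\alpha$. If some vertices were still uncoloured, we could query them all, and the last one to be coloured would have $2\alpha$ coloured neighbours. So these at most $2\alpha$ queries colour all $n$ vertices.
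\end{proof}

Reaching $2\alpha$ colours thus calls for a different argument, such as one that makes neighbours share colours, as in Brooks' theorem. We leave this open.

The second bottleneck is that each tick scans an out-neighbourhood. We do not know whether a deterministic algorithm can use $\bigO(\alpha)$ colours with polylogarithmic update and query time for all $\alpha$. The next section achieves this, with $\lceil(2+\eps)\alpha\rceil$ colours, using randomisation.

\section{Randomised $(2+\eps)\alpha$ colouring in polylogarithmic time}
In this section we remove $\alpha$ from the query time without enlarging the palette.

\begin{theorem}\label{thm:rand}
For every $\eps\in[1/n,1]$ and every constant $c\ge1$, there is a randomised algorithm that maintains an implicit colouring with $\lceil(2+\eps)\rho\rceil\le\lceil(2+\eps)\alpha\rceil$ colours, worst-case update time $\bigO(\eps^{-6}\log^5n)$, and worst-case query time $\bigO(\eps^{-5}\alpha\log^3n)$. These guarantees hold for every outcome of the random choices.

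If the adversary is oblivious, then in each epoch, with probability at least $1-n^{-c}$, all queries take $\bigO(\eps^{-7}\log^4n)$ time. The queries themselves may be chosen adaptively.
\end{theorem}

\paragraph{Description of the algorithm}
Let $\eta=1/\lceil20/\eps\rceil$ and $\Lambda=\lceil3(c+1)\eta^{-2}\ln n\rceil$. At initialisation, draw a uniformly random map $h_i\colon V\to\{1,\dots,2^i\}$ for each $i=0,\dots,\lfloor\log_2n\rfloor$. Write $G_i=G_{h_i}$, so that $G_0=G$. On each $G_i$ we maintain the fractional orientation of Theorem~\ref{thm:orient} and run the procedure of Proposition~\ref{prop:query}, both with parameter $\eta$. Let $d_i$ be the current maximum out-weight in $G_i$, and let $C_i(v)$ be the colour that the procedure on $G_i$ returns for $v$.

An update to an edge $uv$ is passed to every $G_i$ with $h_i(u)=h_i(v)$, and all query procedures are reset. We then fix how the queries of the new epoch are answered:
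\begin{enumerate}
\item If $d_0<2\Lambda$, answer with $C_0(v)$.
\item Otherwise, let $i$ be the index for which $\mu=d_0/2^i$ lies in $[\Lambda,2\Lambda)$. It exists because $d_0<n$. If $d_i\le(1+\eta)^2\mu$, call the epoch \emph{split}, and answer with
\[
2^i\,(C_i(v)-1)+h_i(v).
\]
\item If this test fails, answer with $C_0(v)$.
\end{enumerate}

\paragraph{Analysis}
We first check that splitting loses almost nothing in the number of colours.

\begin{lemma}\label{lem:split}
In a split epoch, the answers agree with a proper colouring of $G$ whose colours are at most $(2+\eps)\rho$, and each query takes $\bigO(\eta^{-5}\mu\log^3n)$ time.
\end{lemma}
\begin{proof}
The answer for $v$ determines the pair $(C_i(v),h_i(v))$. Consider an edge $uv$ of $G$. Either $h_i(u)\ne h_i(v)$, or $uv$ is an edge of $G_i$ and $C_i(u)\ne C_i(v)$. So the colouring is proper.

By Proposition~\ref{prop:query} and the test on $d_i$, and because $2\eta\mu\ge1$,
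\[
C_i(v)\le2(1+\eta)^3\mu+1\le2(1+\eta)^4\mu .
\]
Every answer is therefore at most
\[
2^i\cdot2(1+\eta)^4\mu=2(1+\eta)^4d_0\le2(1+\eta)^5\rho\le2e^{\eps/4}\rho\le(2+\eps)\rho .
\]
The time bound follows from Proposition~\ref{prop:query} with $s\le\gamma d_i=\bigO(\eta^{-2}\mu\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
An update touches $\bigO(\log n)$ orientations, which gives the update time. In an epoch that is not split, the analysis of Theorem~\ref{thm:det} applies. In a split epoch, Lemma~\ref{lem:split} applies, with $\mu\le d_0=\bigO(\alpha)$. This proves the guarantees that hold for every outcome.

Now let the adversary be oblivious, and fix an epoch. If $d_0<2\Lambda$, or if the epoch is split, then every query takes $\bigO(\eta^{-5}\Lambda\log^3n)=\bigO(\eps^{-7}\log^4n)$ time. It remains to bound the probability that the test fails. The orientation of $G_0$ is a deterministic function of the updates. Hence this orientation, the value $d_0$, and the index $i$ are independent of the random maps. Lemma~\ref{lem:partition} with $K=2^i$ shows that $\rho(G_i)\le(1+\eta)\mu$ with probability at least $1-n^{-c}$. In that event $d_i\le(1+\eta)\rho(G_i)\le(1+\eta)^2\mu$, so the test succeeds. This event does not depend on the queries.
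\end{proof}

\appendix
\section{Random Partition into Low-Density Graphs}\label{a:partition}
\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $x$ be the given fractional orientation, and put $\mu=d/K$. Restricting $x$ to the edges of $G_h$ gives a fractional orientation of $G_h$, in which a vertex $u$ has out-weight
\[
X_u=\sum_{w\ne u}x(u,w)\cdot\mathbf 1[h(w)=h(u)] .
\]
Conditioned on $h(u)$, this is a sum of independent random variables with values in $[0,1]$, and its mean is at most $\mu$. The Chernoff bound gives
\[
\Pr[X_u>(1+\eta)\mu]\le e^{-\eta^2\mu/3}\le n^{-(c+1)} .
\]
By a union bound over $u$, all out-weights are at most $(1+\eta)\mu$ with probability at least $1-n^{-c}$. In that case $\rho(G_h)\le(1+\eta)\mu$.
\end{proof}

\end{document}
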